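\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Quest}[Thm]{Question}
\newtheorem{Claim}{Claim}
\newcommand{\sat}{\operatorname{sat}_{e}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Finite Families of Edge-Ordered Graphs\\ with Large Saturation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-ordered graph is $\cF$-saturated if it contains no member of the family $\cF$, but a member appears whenever a missing edge is inserted at any position in the order. Let $\sat(n,\cF)$ be the least number of edges in such a graph on $n$ vertices. Bo\v{s}kovi\'{c} and Keszegh showed that this function can be $\Omega(n\sqrt{\log n})$, and left open whether it is always subquadratic. We settle this problem for finite families by giving nine graphs, each with four edges, for which $\sat(n,\cF)=\binom{n}{2}$ for every $n$. We also show that for every rational $1<\alpha<2$ there is a finite family with $\sat(n,\cF)=\Theta(n^{\alpha})$. The case of a single forbidden graph remains open.
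\end{abstract}

\textit{2020} Mathematics subject classification: 05C35

\section{Introduction}

An \emph{edge-ordered graph} is a finite simple graph with a linear order on its edges. A \emph{copy} of one edge-ordered graph in another is a subgraph isomorphic to it by an isomorphism that preserves the order. Given a family $\cF$ of edge-ordered graphs, we call $G$ \emph{$\cF$-free} if it has no copy of a member of $\cF$. We call $G$ \emph{$\cF$-saturated} if it is $\cF$-free and inserting any missing edge, at any position in the order, creates such a copy.

Saturation problems go back to Erd\H{o}s, Hajnal and Moon \cite{EHM}. For ordinary graphs, the basic general result is the theorem of K\'{a}szonyi and Tuza \cite{KT} that every forbidden family admits saturated graphs on $n$ vertices with $O(n)$ edges. Pikhurko \cite{Pik} proved the analogous bound $O(n^{r-1})$ for finite families of $r$-uniform hypergraphs. Linear bounds also hold for a forbidden $0$-$1$ matrix, by work of Fulek and Keszegh \cite{FK}, and for a forbidden vertex-ordered graph, by work of Bo\v{s}kovi\'{c} and Keszegh \cite{BKv}. In each of these settings, some saturated structure is much sparser than the complete one.

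We ask whether the same is true when the edges are ordered, and so we study the function
\[
\sat(n,\cF)=\min\{e(G): |V(G)|=n,\ G \text{ is $\cF$-saturated}\}.
\]
Bo\v{s}kovi\'{c} and Keszegh \cite{BK} introduced this function for a single forbidden graph $F$. They found graphs with $\sat(n,F)=\Omega(n\sqrt{\log n})$, so the linear bound fails. They also proved that $O(n\log n)$ edges always suffice for \emph{semisaturation}, where every insertion must create a new copy of $F$ but the host need not be $F$-free. This bound passes at once to any non-empty family, by applying it to one member. For saturation itself, they left open whether there is a general subquadratic upper bound.

Our main result shows that for finite families even the trivial upper bound cannot be improved. Let $\cS$ consist of the following nine edge-ordered graphs, where different letters denote different vertices and the edges are listed in increasing order:
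\begin{align*}
&xy,\ f,\ xp,\ yq, &&\text{with } f\in\{st,\ ys,\ ps,\ qs,\ yp,\ pq\},\\
&xy,\ f,\ xp,\ yp, &&\text{with } f\in\{st,\ ys,\ ps\}.
\end{align*}

\begin{Thm}\label{Thm1}
Every $\cS$-saturated graph is complete. Hence $\sat(n,\cS)=\binom{n}{2}$ for all $n\in\mathbb{N}$.
\end{Thm}

We prove Theorem \ref{Thm1} in Section 2. Quadratic saturation functions are known for edge-coloured graphs, see Ferrara et al.\ \cite{Fer}. There they can arise for a simple reason, since edges of a colour that occurs in no forbidden graph can always be added. The semisaturation bound shows that nothing of this kind happens for edge orders. Theorem \ref{Thm1} depends on the requirement that the host is $\cS$-free.

Our second result shows that there is no dichotomy between near-linear and quadratic growth.

\begin{Thm}\label{Thm2}
For every rational number $1<\alpha<2$ there is a finite family $\cF$ of edge-ordered graphs such that $\sat(n,\cF)=\Theta(n^{\alpha})$.
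\end{Thm}

Theorem \ref{Thm2} is proved in Section 3. We turn a family of ordinary graphs with Tur\'{a}n number $\Theta(n^{\beta})$ into an edge-ordered family with saturation function $\Theta(n^{2/\beta})$, and apply the theorem of Bukh and Conlon \cite{BC} on rational exponents.

We stress that both theorems forbid more than one graph. They do not decide whether $\sat(n,F)$ is subquadratic for every single graph $F$, which is the setting of \cite{BK}. They do show that no proof of such a bound can extend to finite families. We return to this case at the end of Section 3.

\section{Proof of Theorem \ref{Thm1}}

Let $G$ be an edge-ordered graph. The \emph{last edge} at a non-isolated vertex $x$ is the largest edge containing $x$. The \emph{final run} of $x$, denoted $R(x)$, is the longest interval of the edge order that ends with the last edge at $x$ and all of whose edges contain $x$. If $x$ is isolated then we set $R(x)=\emptyset$. We call an edge $xy$ \emph{stray} if it lies in neither $R(x)$ nor $R(y)$.

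For example, order the edges $v_iv_j$ ($i<j$) of a complete graph lexicographically by $(i,j)$. Then $v_iv_j\in R(v_i)$ whenever $i<j$, so no edge is stray. This is one of the canonical orders used by Gerbner, Methuku, Nagy, P\'{a}lv\"{o}lgyi, Tardos and Vizer \cite{Ger} for Tur\'{a}n problems. Final runs are a variant of their notion of a close vertex, one whose edges are all consecutive.

\begin{proof}[Proof of Theorem \ref{Thm1}]
We first express $\cS$-freeness in terms of stray edges.

\begin{Claim}\label{Claim1}
An edge of an edge-ordered graph is stray if and only if it is the smallest edge of a copy of a member of $\cS$.
\end{Claim}

The members of $\cS$ are exactly the graphs formed by four edges
\begin{equation}\label{eq1}
xy<f<g<h \qquad\text{with}\qquad x\notin f,\quad x\in g,\quad y\in h.
\end{equation}
Indeed, $xy$, $g$ and $h$ form either a path or a triangle, and in each case the definition of $\cS$ lists all the ways to choose a fourth edge $f$ avoiding $x$.

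Suppose that \eqref{eq1} holds. The edges $f$ and $g$ show that $xy\notin R(x)$. As the graph is simple we have $y\notin g$, and so $g$ and $h$ show that $xy\notin R(y)$. Thus $xy$ is stray. Conversely, suppose that $xy$ is stray, and let $g$ and $h$ be the last edges at $x$ and $y$ respectively. Both are larger than $xy$, so they are distinct, and by symmetry we may assume that $g<h$. Since $xy\notin R(x)$, some edge $f$ between $xy$ and $g$ avoids $x$. This gives \eqref{eq1} and proves Claim \ref{Claim1}.

In particular, a graph is $\cS$-free if and only if it has no stray edge. Also, a stray edge remains stray when further edges are inserted. The theorem therefore follows from the next claim. We state it for all edge-ordered graphs, as we need this generality in Section 3.

\begin{Claim}\label{Claim2}
Let $u$ and $v$ be distinct non-adjacent vertices of an edge-ordered graph $G$. Then $uv$ can be inserted so that the resulting graph $G'$ has exactly the same stray edges as $G$.
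\end{Claim}

Write $R$ and $R'$ for final runs in $G$ and $G'$. We must ensure that $uv$, and every edge that lies in a final run of $G$, lies in a final run of $G'$. Say that a vertex $x$ \emph{owns} an edge $xy$ of $G$ if $xy\in R(x)\setminus R(y)$.

\medskip
\noindent
\textbf{Case 1:} Neither $u$ nor $v$ owns an edge.
\smallskip

Insert $uv$ as the largest edge. Then $uv\in R'(u)$, and $R'(z)=R(z)$ for every $z\notin\{u,v\}$. An edge $uz\in R(u)$ is not owned by $u$, so it lies in $R(z)$. Here $z\neq v$, and so $uz\in R'(z)$. The same argument applies to the edges of $R(v)$.

\medskip
\noindent
\textbf{Case 2:} At least one of $u$ and $v$ owns an edge.
\smallskip

We may assume that $u$ owns an edge $e$ and that, if $v$ also owns an edge, then the last edge at $u$ is smaller than the last edge at $v$. (These last edges are different because $u$ and $v$ are non-adjacent.) Insert $uv$ immediately after $e$.

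In $G'$, the set $R(u)\cup\{uv\}$ is an interval of edges containing $u$ that ends with the last edge at $u$. Hence $R(u)\cup\{uv\}\subseteq R'(u)$.

Since $u$ owns $e$, no final run other than $R(u)$ contains $e$. So, for $z\neq u$, the new edge does not fall between two edges of $R(z)$, and $R(z)$ is still an interval in $G'$. If $z\notin\{u,v\}$ then the edges at $z$ are unchanged, and so $R(z)\subseteq R'(z)$. It remains to consider $R(v)$.

\medskip
\noindent
\textbf{Case 2a:} $v$ owns an edge.
\smallskip

By our choice of $u$, the last edge at $v$ in $G$ is larger than $e$, and hence larger than $uv$. It is therefore still the last edge at $v$ in $G'$, and so $R(v)\subseteq R'(v)$.

\medskip
\noindent
\textbf{Case 2b:} $v$ owns no edge.
\smallskip

Each edge $vz\in R(v)$ also lies in $R(z)$. As $z\notin\{u,v\}$, it lies in $R'(z)$.

\medskip

This proves Claim \ref{Claim2}. Thus any missing edge can be inserted into any $\cS$-free graph so as to keep it $\cS$-free, and every $\cS$-saturated graph is complete. The lexicographically ordered complete graph shows that such graphs exist for every $n$.
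\end{proof}

\section{Constructing families with a given exponent}

For a family $\cH$ of ordinary graphs, let $\ex(m,\cH)$ be the largest number of edges in a graph on $m$ vertices with no subgraph isomorphic to a member of $\cH$. We use the following result.

\begin{Thm}[Bukh and Conlon \cite{BC}]\label{ThmBC}
For every rational number $1<\beta<2$ there is a finite family $\cH$ of graphs such that $\ex(m,\cH)=\Theta(m^{\beta})$.
\end{Thm}

The plan is to allow some stray edges, each with an end of degree two. Claim \ref{Claim2} will force the other vertices of a saturated graph to form a clique, and $\cH$ will limit how many of these degree two vertices can be attached to a clique of a given size.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\beta=2/\alpha$ and take $\cH$ from Theorem \ref{ThmBC}. We may assume that every member of $\cH$ has minimum degree at least two. To see this, note that no member is a forest, as $\beta>1$. Replace each member by its $2$-core, obtained by repeatedly deleting vertices of degree at most one. This does not increase the Tur\'{a}n number. In the other direction, let $k$ be the largest order of a member of $\cH$. From an $\cH$-free graph on $m$ vertices, repeatedly delete vertices of degree less than $k$, losing at most $km$ edges. What remains contains none of the $2$-cores, since a copy of one could be extended greedily to a copy of the original member. So the Tur\'{a}n number is still $\Theta(m^{\beta})$.

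We now define $\cF$. Let $aw$ be a stray edge of an edge-ordered graph $G$. Both of its ends have degree at least two, by Claim \ref{Claim1}. We call the end $w$ \emph{thin} if it has degree exactly two and its neighbour other than $a$ lies on no stray edge. Otherwise we call the end $w$ \emph{thick}. Thus $w$ is a thick end of $aw$ if and only if it has degree at least three or has a neighbour, other than $a$, that lies on a stray edge. A \emph{thin vertex} is a thin end of some stray edge. Note that a thin vertex lies on exactly one stray edge.

A \emph{link} is a path $(a,w,b)$ in which $aw$ is stray and $a$ is a thick end of $aw$. We call $w$ its \emph{middle} and $a,b$ its \emph{terminals}. Let $L(G)$ be the ordinary graph on $V(G)$ in which two vertices are adjacent if they are the terminals of a link. Consider the following conditions on $G$.
\begin{itemize}
\item[(A)] Every stray edge has a thin end.
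\item[(B)] No two links with different middles have the same set of terminals.
\item[(C)] $L(G)$ is $\cH$-free.
\end{itemize}
When edges are inserted, stray edges remain stray, thick ends remain thick and links remain links. So if a subgraph of $G$ violates one of these conditions then so does $G$.

Moreover, every violation already occurs in a subgraph of bounded size. By Claim \ref{Claim1}, four edges certify that an edge is stray. At most five further edges certify that one of its ends is thick, and so at most ten edges certify a link. Let $\ell\geqslant3$ be the largest number of edges in a member of $\cH$. Then violations of (A), (B) and (C) are certified by at most $14$, $20$ and $10\ell$ edges respectively.

Let $\cF$ consist of all edge-ordered graphs, up to isomorphism, that have no isolated vertices, have at most $10\ell$ edges and violate one of (A), (B) and (C). This family is finite, and a graph is $\cF$-free if and only if it satisfies all three conditions.

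We first prove the lower bound. Let $G$ be an $\cF$-saturated graph on $n$ vertices, and let $X$ be the set of vertices that are not thin. By (A), the middle of every link $(a,w,b)$ is thin. Both terminals lie in $X$, since $a$ is a thick end of a stray edge and $b$ lies on no stray edge. Hence all edges of $L(G)$ lie within $X$.

\begin{Claim}\label{Claim3}
The set $X$ is a clique in $G$.
\end{Claim}

Suppose that $u,v\in X$ are non-adjacent, and form $G'$ by inserting $uv$ as in Claim \ref{Claim2}. The stray edges are unchanged, as are the neighbourhoods of the thin vertices. So thin ends remain thin, while thick ends remain thick. It follows that $G'$ satisfies (A) and has the same links as $G$. Hence $G'$ is $\cF$-free, contradicting the saturation of $G$. This proves Claim \ref{Claim3}.

\begin{Claim}\label{Claim4}
At most one stray edge of $G$ has two thin ends.
\end{Claim}

Suppose that $uu'$ and $vv'$ are two such edges. They are disjoint, and $u$ and $v$ are non-adjacent, by the definition of a thin end. Form $G'$ by inserting $uv$ as in Claim \ref{Claim2}. Every thin vertex other than $u$ and $v$ remains thin. This includes $u'$ and $v'$, so $G'$ satisfies (A). The only new links are $(u,u',b)$ and $(v,v',c)$, where $b$ and $c$ are the other neighbours of $u'$ and $v'$. These two vertices lie on no stray edge, so $b,c\notin\{u,v\}$.

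The vertices $u$ and $v$ are isolated in $L(G)$, and so each is a terminal of exactly one link of $G'$. Hence $G'$ satisfies (B). Also, each of the two new edges of $L(G')$ has an end of degree one, and so lies in no copy of a member of $\cH$. Hence $G'$ satisfies (C). This again contradicts saturation, and proves Claim \ref{Claim4}.

By Claim \ref{Claim4}, all but at most two of the thin vertices are middles of links. By (B), different middles give different edges of $L(G)$. Using (C), we obtain
\[
n\leqslant |X|+\ex(|X|,\cH)+2.
\]
Thus $|X|=\Omega(n^{1/\beta})$, and Claim \ref{Claim3} gives
\[
e(G)\geqslant\binom{|X|}{2}=\Omega(n^{2/\beta})=\Omega(n^{\alpha}).
\]

We now prove the upper bound. Fix a constant $K$ such that, for all large $n$, the integer $m=\lceil Kn^{1/\beta}\rceil$ satisfies $\ex(m,\cH)\geqslant 2n$. For large $n$ we also have $4\leqslant m\leqslant n-2$. Put $r=n-m$. Every graph has a bipartite subgraph with at least half of its edges, so there is an $\cH$-free bipartite graph on $m$ vertices with exactly $r$ edges. Call its classes $Y$ and $Z$ and its edges $a_1b_1,\ldots,a_rb_r$, where $a_i\in Y$ and $b_i\in Z$.

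Let $G(n)$ have vertex set $Y\cup Z\cup\{w_1,\ldots,w_r\}$ and the following edges, in increasing order:
\begin{itemize}
\item first $a_1w_1,\ldots,a_rw_r$,
\item then $w_1b_1,\ldots,w_rb_r$,
\item finally the edges of a complete graph on $Y\cup Z$, ordered lexicographically.
\end{itemize}
No edge of the second group is stray, as $w_ib_i$ is the last edge at $w_i$. No edge of the third group is stray, as we saw in Section 2. Every edge $a_iw_i$ is stray by \eqref{eq1}: since $r\geqslant2$, some edge between $a_iw_i$ and $w_ib_i$ avoids $w_i$, and $a_i$ lies on an edge larger than $w_ib_i$.

No vertex of $Z$ lies on a stray edge, so each $w_i$ is thin. Each $a_i$ has degree at least three and so is a thick end. The links are therefore exactly the paths $(a_i,w_i,b_i)$, and $G(n)$ satisfies (A), (B) and (C).

Every missing edge of $G(n)$ contains some $w_i$. Inserting it at any position makes both ends of the stray edge $a_iw_i$ thick, which violates (A). So $G(n)$ is $\cF$-saturated, and
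\[
\sat(n,\cF)\leqslant\binom{m}{2}+2r=O(n^{\alpha}).\qedhere
\]
\end{proof}

We finish by returning to a single forbidden graph. A natural candidate for a large saturation function is the member $F_0$ of $\cS$ with edges $xy<st<xp<yq$, since the other eight members arise from it by identifying vertices. However, $\sat(n,F_0)\leqslant4n$ for $n\geqslant7$. To see this, take vertices $a,b,c,d$ and a set $I$ of $n-4$ further vertices. Take as edges, in increasing order, $ab$, all edges from $c$ to $I$, all edges from $d$ to $I$, $ac$ and $bd$.

In a copy of $F_0$, both ends of the smallest edge lie on larger edges, so this edge is either $ab$ or $cu$ with $u\in I$. In the first case the path of the copy is $cabd$, which meets every edge. In the second case the path contains $cu$ and $ud$, and it meets every edge between these two. Either way no edge can play the role of $st$, so the graph is $F_0$-free. Now let $u,v,w\in I$ be distinct. If $uv$ is inserted before $ab$, between $ab$ and $ac$, or after $ac$, then
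\[
(uv,\,ab,\,uc,\,vd),\qquad (ab,\,uv,\,ac,\,bd)\qquad\text{or}\qquad(cu,\,dw,\,ca,\,uv)
\]
respectively is a copy of $F_0$. So $I$ is independent in every $F_0$-saturated extension of this graph, which gives the bound. The following question therefore remains.

\begin{Quest}
What is the least size of a family $\cF$ of edge-ordered graphs such that $\sat(n,\cF)=\Omega(n^{1+\varepsilon})$ for some $\varepsilon>0$? In particular, does one graph suffice?
\end{Quest}

By Theorem \ref{Thm1}, the least size is at most nine.

\end{document}
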